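\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\parskip \medskipamount
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\title{On the number of solutions of the turnpike problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The turnpike problem asks for the sets of $n$ points on a line that have a given multiset of pairwise distances. In 1990, Skiena, Smith and Lemke showed that there are at most $\frac12 n^{\kappa}$ non-congruent solutions, where $\kappa=1.23248\ldots$ comes from Smyth's theorem on the Mahler measure. We prove that this exponent is not sharp, by giving a small explicit power saving. We also prove that the number of solutions is at most linear in the number of distinct distances.
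\end{abstract}

\section{Introduction}
Recovering a configuration of points from unlabeled distances is a basic problem in crystallography, molecular biology and signal processing. Its one-dimensional form is called the \emph{turnpike problem}. We are told the $\binom n2$ distances between the $n$ exits of a highway, but not which pair of exits each distance belongs to. How many different highways can fit the data?

Translating or reflecting a set does not change its distances, so we identify congruent sets. Even then the answer can be larger than one. For example, Bloom \cite{Bloom} found that the sets
$$\{0,1,4,10,12,17\}\qquad\text{and}\qquad \{0,1,8,11,13,17\}$$
both have the distances $1,2,\dots,13,16,17$, each occurring once.

\begin{definition}
Two finite subsets of $\R$ are homometric if they have the same multiset of pairwise distances. For a finite set $X\subset\R$, let $h(X)$ be the number of congruence classes of sets homometric to $X$, and let $H(n)$ be the maximum of $h(X)$ over all sets $X$ of size $n$.
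\end{definition}

Let $\theta=1.3247179\ldots$ be the real root of $x^3-x-1$ and set
$$\kappa=\frac{\log 2}{2\log\theta}=1.2324826\ldots.$$
Skiena, Smith and Lemke \cite{SSL,LSS} proved that
\begin{equation}\label{eq:SSL}
\tfrac12\, n^{0.8107}\le H(n)\le \tfrac12\, n^{\kappa},
\end{equation}
where the lower bound holds for infinitely many $n$. To our knowledge, neither exponent has been improved since, and it was not known whether $\kappa$ is the true growth exponent of $H(n)$. We show that it is not.

\begin{theorem}\label{main}
Let $X$ be a set of $n\ge2$ real numbers, and let $D$ be the number of distinct positive distances between its points.
\begin{itemize}
\item[(a)] (Power saving) With $\eta=5\cdot10^{-6}$, we have
$$h(X)\le \tfrac12\, n^{\kappa-\eta}.$$
\item[(b)] (Linear bound) If $h(X)>1$, then
$$h(X)\le \frac{D+1}{4}.$$
\end{itemize}
\end{theorem}

Part (a) gives
$$\limsup_{n\to\infty}\frac{\log H(n)}{\log n}<\kappa .$$
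The saving $\eta$ is very small, and we do not determine the true exponent, which remains open.

Part (b) gives a much larger gain when distances are often repeated. If $X\subset\{0,1,\dots,L\}$, then $D\le L$. So a binary signal of length $L+1$ is determined by its autocorrelation up to $O(L)$ possibilities, apart from shifts, whereas \eqref{eq:SSL} gives $O(L^{\kappa})$. The exponent $1$ in part (b) cannot be replaced by a number smaller than $\log2/\log3$, as we show at the end of Section \ref{sec:linear}.

Both proofs use the fact that the solutions of a turnpike instance are indexed by the vertices of a cube, and both apply a constraint at many vertices together. For part (a), we use the nonnegativity of a different solution at each length scale, and then integrate over the scales. For part (b), we view the presence of a point at a given position as a Boolean function on the cube.

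\subsection{Literature}
Homometric sets were studied by Patterson \cite{Pat}, because X-ray diffraction cannot tell them apart. The same problem appears in the restriction mapping of DNA, where it is called the partial digest problem \cite{SS}. Rosenblatt and Seymour \cite{RS} showed that homometry is explained by factoring a generating polynomial and reversing some of its factors.

The closest work to ours is that of Skiena, Smith and Lemke \cite{SSL,LSS}. They showed that $h(X)$ is a power of two, and they obtained the upper bound in \eqref{eq:SSL} by combining the factorization with Smyth's lower bound \cite{Smyth} for the Mahler measure of a nonreciprocal polynomial. Section \ref{sec:factor} recalls their framework. The bounds \eqref{eq:SSL} are still the ones quoted in recent work, see for example \cite[Section 5.4]{BEM}. The same upper exponent appears in the reconstruction of strings from substring compositions \cite{ADMOP}.

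Reversing factors of a polynomial with coefficients in $\{0,1\}$ produces another such polynomial. This observation goes back to the method of Ljunggren \cite{Lj}, see also Filaseta \cite{Fil}. Smyth \cite{SmythThesis} proved that the smallest Mahler measure of a nonreciprocal algebraic integer is isolated, and Dixon and Dubickas \cite{DD} enlarged the gap. We use their result as a black box. The inequality $|P(z)|\le P(|z|)$ is commonly combined with potential theory to study the zeros of a single polynomial with nonnegative coefficients, as in Bergweiler and Eremenko \cite{BE} and Eremenko and Fryntov \cite{EF}. Lemma \ref{lm:sector} below is an estimate of this kind.

\subsection{A better bound on the Mahler measure cannot give Theorem \ref{main}}
The Mahler measure of a nonzero polynomial $P$ is
$$M(P)=\exp\left(\int_0^1\log|P(e^{2\pi i t})|\,dt\right).$$
It is multiplicative, and for monic $P$ it is the product of $\max(1,|z|)$ over the roots $z$ of $P$. The upper bound in \eqref{eq:SSL} comes from two inequalities. The first is Smyth's bound $M(f)\ge\theta$, which is attained by $x^3-x+1$. The second is Landau's bound $M(P)\le\sqrt n$ for a sum $P$ of $n$ distinct monomials. Known results show that it is sharp up to a constant.

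\begin{proposition}
There is a constant $c>0$ such that, for every $n\ge2$, some sum $P$ of $n$ distinct monomials has $M(P)\ge c\sqrt n$.
\end{proposition}
\begin{proof}
By Lawton's theorem \cite{Law}, as $N\to\infty$ the Mahler measure of $x^{N}+x^{N^2}+\dots+x^{N^n}$ converges to the geometric mean of $|z_1+\dots+z_n|$ on the torus $|z_1|=\dots=|z_n|=1$. By \cite{RTV}, this mean is at least an absolute constant times $\sqrt n$.
\end{proof}

Thus neither inequality can be improved by a power of $n$. We will show instead that they cannot both be nearly tight for the same set.

\section{The turnpike problem as a factorization problem}\label{sec:factor}
In this section, we express $h(X)$ in terms of the factors of a polynomial, and we reduce part (a) to a statement about one explicit family of factors.

Call a finite set \emph{normalized} if its smallest element is $0$.

\begin{lemma}\label{lm:integer}
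It suffices to prove Theorem \ref{main} for normalized sets of integers.
\end{lemma}
\begin{proof}
Let $X\subset\R$ be normalized, and let $\Delta$ be its set of distances, including $0$. Every normalized set homometric to $X$ is contained in $\Delta$. The group $\Gamma$ generated by $\Delta$ is free abelian of finite rank. Replace the elements of a basis of $\Gamma$ by sufficiently close rational numbers and clear denominators. This gives a homomorphism $\iota:\Gamma\to\Z$ that is strictly increasing on $\Delta$. It maps the normalized sets homometric to $X$ injectively to normalized sets homometric to $\iota(X)$, and it commutes with the reflection $Y\mapsto \max Y-Y$. Hence $h(X)\le h(\iota(X))$, while $n$ and $D$ are unchanged.
\end{proof}

From here on, $X$ is a normalized set of $n\ge 2$ integers with largest element $L$, and
$$P(x)=\sum_{m\in X}x^m.$$
For a polynomial $f$ with $f(0)\ne0$, write $f^*(x)=x^{\deg f}f(1/x)$, and call $f$ \emph{reciprocal} if $f^*=f$. The coefficients of $PP^*=x^LP(x)P(1/x)$ count the differences of $X$. Therefore a normalized set with generating polynomial $Q$ is homometric to $X$ if and only if $QQ^*=PP^*$.

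Since $P(0)=1$ and $P$ has no root in $[0,\infty)$, every monic factor $f\in\Z[x]$ of $P$ has $f(0)=1$. In particular, $f^*$ is monic too. Write
$$P=R\,f_1\cdots f_K,$$
where $f_1,\dots,f_K$ are the nonreciprocal monic irreducible factors, listed with multiplicity, and $R$ is reciprocal. For $S\subset[K]=\{1,\dots,K\}$, set
$$P_S=R\prod_{i\in S}f_i^*\prod_{i\notin S}f_i.$$
The next lemma is known \cite{RS,LSS}. We include the proof, since we need its notation.

\begin{lemma}\label{lm:cube}
The polynomials $P_S$ have all their coefficients in $\{0,1\}$. They are pairwise distinct, and they are exactly the generating polynomials of the normalized sets homometric to $X$. Consequently, $h(X)=1$ if $K=0$, and $h(X)=2^{K-1}$ if $K\ge1$.
\end{lemma}
\begin{proof}
Let $c_m\in\Z$ be the coefficients of $P_S$. Comparing the coefficients of $x^L$ in $P_SP_S^*=PP^*$ gives $\sum c_m^2=n$, and $P_S(1)=P(1)$ gives $\sum c_m=n$. Thus $\sum c_m(c_m-1)=0$, which forces $c_m\in\{0,1\}$. Conversely, if $Q\in\Z[x]$ is monic with $Q(0)=1$ and $QQ^*=PP^*$, then $Q$ is one of the $P_S$ by unique factorization.

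Expand in $\Z[[x]]$:
\begin{equation}\label{eq:ti}
\frac{f_i^*}{f_i}=1+\varepsilon_i x^{t_i}+O(x^{t_i+1}),\qquad \varepsilon_i\ne0,\quad t_i\ge1.
\end{equation}
The lowest term of $P_{\{i\}}-P$ is $\varepsilon_ix^{t_i}$, so $\varepsilon_i=\pm1$. If $t_i=t_j$ with $i\ne j$, then the coefficient of $x^{t_i}$ takes three different values among $P,P_{\{i\}},P_{\{j\}},P_{\{i,j\}}$, which is impossible. So the $t_i$ are distinct. For $S\ne S'$, it follows that $P_S$ and $P_{S'}$ differ at $x^t$, where $t$ is the least $t_i$ with $i$ in the symmetric difference of $S$ and $S'$. Finally, reflection exchanges $P_S$ and $P_S^*=P_{[K]\setminus S}$.
\end{proof}

We are free to replace $P$ by any $P_S$, since this changes none of $n$, $L$, $D$, $K$ and $h(X)$.

\subsection{The Mahler measure and the extremal factors}
We use the following theorem. The inequality is from \cite{Smyth}, the case of equality is from \cite{SmythThesis}, and the stated gap is from \cite[Theorem 15]{DD}. See also the survey \cite[Section 5]{SmythSurvey}.

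\begin{theorem}[Smyth; Dixon and Dubickas]\label{thm:smyth}
Let $z\ne0$ be an algebraic integer that is not conjugate to $1/z$, and let $f$ be its minimal polynomial. Then $M(f)\ge\theta$. If $M(f)=\theta$, then $z^a$ is conjugate to one of $\pm\theta^{\pm1}$ for some positive integer $a$. If $M(f)\ne\theta$, then $M(f)\ge 1.32497$.
\end{theorem}

Set
$$g(x)=1-x+x^3,\qquad g^*(x)=1-x^2+x^3 .$$
We call $f_i$ \emph{extremal} if it equals $g(x^a)$ or $g^*(x^a)$ for some positive integer $a$. Let $k$ be the number of extremal factors, and put
$$\lambda=\log\theta=0.2811995\ldots,\qquad \lambda_1=\log 1.32497 .$$

\begin{lemma}\label{lm:mahler}
We have $2\lambda k+2\lambda_1(K-k)\le\log n$.
\end{lemma}
\begin{proof}
Suppose that $M(f_i)<1.32497$. By Theorem \ref{thm:smyth}, $M(f_i)=\theta$ and $f_i$ divides one of
$$g(x^a),\qquad g^*(x^a),\qquad x^{3a}-x^a-1,\qquad x^{3a}+x^{2a}-1 .$$
Each of these trinomials has Mahler measure $\theta$ and has no root on the unit circle. The cofactor of $f_i$ is monic with constant term $\pm1$ and Mahler measure $1$, so all its roots lie on the unit circle. Hence the cofactor is $1$. As $f_i(0)=1$, the factor $f_i$ is extremal.

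Since $M(R)\ge1$, we obtain $\log M(P)\ge\lambda k+\lambda_1(K-k)$. On the other hand, Jensen's inequality and Parseval's identity give $M(P)^2\le n$.
\end{proof}

So the exponent $\kappa$ can only be approached if almost all the factors are extremal and $\log n$ is close to $2\lambda k=(0.56239\ldots)k$. The next proposition, proved in Section \ref{sec:saving}, rules this out.

\begin{proposition}\label{prop:extremal}
We have $0.566\,k\le\log n$.
\end{proposition}

\subsection{Integrating along rays}
The following estimate compares a polynomial along a logarithmic spiral with its values on the interval $(0,1)$.

\begin{lemma}\label{lm:sector}
Let $Q$ be a polynomial with nonnegative coefficients such that $Q(0)=1$ and $Q(1)=n$. Let $u$ be a nonzero complex number with $0<\arg u<\pi/2$. Then
$$\int_0^\infty\Big(\log|Q(e^{-tu})|-\log Q(e^{-t})\Big)\frac{dt}{t}\ \ge\ -\log|u|\cdot\log n,$$
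and the integral converges absolutely.
\end{lemma}
\begin{proof}
The function
$$v(w)=\log|Q(e^{-w})|-(\log n)\Re e^{-w}$$
is subharmonic in the plane. It satisfies $v(\bar w)=v(w)$, and it is bounded above on $\Re w\ge0$. Moreover, $v(w)=O(|w|)$ as $w\to0$, and $v(w)=O(e^{-\Re w})$ as $\Re w\to\infty$. Its singularities are logarithmic. Hence $v(te^{i\psi})$ is integrable against $dt/t$ on $(0,\infty)$ whenever $|\psi|<\pi/2$.

Let $\varphi=\arg u$. In the sector $|\arg w|<\varphi$, the function $v$ is at most the Poisson integral of its boundary values. The sector is invariant under dilations and under conjugation. So there is a probability measure $\nu$ on $(0,\infty)$ such that
$$v(t)\le\int_0^\infty v(t\tau e^{i\varphi})\,d\nu(\tau)\qquad\text{for all }t>0 .$$
We integrate against $dt/t$, which is also invariant under dilations, and get
$$\int_0^\infty v(t)\frac{dt}{t}\le\int_0^\infty v(te^{i\varphi})\frac{dt}{t}=\int_0^\infty v(tu)\frac{dt}{t}.$$
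The lemma now follows from Frullani's formula $\Re\int_0^\infty(e^{-tu}-e^{-t})\frac{dt}{t}=-\log|u|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Proof of the linear bound}\label{sec:linear}
Recall the positive integers $t_i$ from \eqref{eq:ti}, and write $t(U)=\sum_{i\in U}t_i$ for $U\subset[K]$. Exchanging $f_i$ with $f_i^*$ changes the sign of $\varepsilon_i$ and preserves $t_i$. So in this subsection we may assume that $\varepsilon_i=1$ for all $i$. Define
$$A_U=P\prod_{i\in U}\left(\frac{f_i^*}{f_i}-1\right).$$
Then
\begin{equation}\label{eq:AU}
P_S=\sum_{U\subset S}A_U\qquad\text{and}\qquad A_U=x^{t(U)}+O\big(x^{t(U)+1}\big).
\end{equation}

\begin{lemma}\label{lm:sums}
The $2^K$ numbers $t(U)$, for $U\subset[K]$, are distinct.
\end{lemma}
\begin{proof}
Suppose that two different sets have the same sum. Removing their intersection, we obtain disjoint sets $V,V'$ with $t(V)=t(V')=m>0$. Let $a_U$ be the coefficient of $x^m$ in $A_U$. By \eqref{eq:AU},
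\begin{equation}\label{eq:aU}
a_U=0\ \text{ if }t(U)>m,\qquad a_U=1\ \text{ if }t(U)=m.
\end{equation}
Consider the multilinear polynomial
$$F(s_1,\dots,s_K)=\sum_{U\subset[K]}a_U\prod_{i\in U}s_i .$$
Its value at the indicator vector of $S$ is the coefficient of $x^m$ in $P_S$. Lemma \ref{lm:cube} therefore gives $F^2=F$ on $\{0,1\}^K$. A function on $\{0,1\}^K$ has a unique multilinear representation, so
\begin{equation}\label{eq:square}
a_W=\sum_{U\cup U'=W}a_Ua_{U'}\qquad\text{for every }W\subset[K].
\end{equation}

Take $W=V\cup V'$. Since $t(W)=2m>m$, the left-hand side of \eqref{eq:square} is zero. A nonzero term on the right has $t(U)\le m$ and $t(U')\le m$, while $t(U)+t(U')\ge t(W)=2m$. Thus $t(U)=t(U')=m$, and the term equals $1$ by \eqref{eq:aU}. The pair $(V,V')$ gives such a term. So the right-hand side is positive, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
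Since $h(X)>1$, we have $K\ge1$. The lowest term of $f_i^*-f_i$ is $x^{t_i}$. The coefficients of $x^j$ and $x^{\deg f_i-j}$ in $f_i^*-f_i$ are opposite, so $t_i<\frac12\deg f_i$. Summing over $i$ gives
\begin{equation}\label{eq:half}
t(U)<L/2\qquad\text{for every }U\subset[K].
\end{equation}

By \eqref{eq:AU} and inclusion--exclusion, $A_U$ is a linear combination of the $P_S$, and its coefficient at $x^{t(U)}$ is nonzero. Hence some normalized set homometric to $X$ contains the point $t(U)$. This set also contains $0$ and $L$. So $t(U)$ and $L-t(U)$ belong to the set of distances of $X$, with $0$ included. By Lemma \ref{lm:sums} and \eqref{eq:half}, these $2^{K+1}$ numbers are distinct. Therefore
$$4h(X)=2^{K+1}\le D+1.\qedhere$$
\end{proof}

For a lower bound, consider
$$\prod_{i=0}^{m-1}\left(1+x^{3^i}+x^{5\cdot3^i}\right).$$
Its coefficients lie in $\{0,1\}$, because $0,1,5$ are distinct modulo $3$. Since $1+x+x^5=(1+x+x^2)g^*(x)$, it has at least $m$ nonreciprocal irreducible factors. The corresponding set has $h(X)\ge2^{m-1}$ and $D\le\frac52\cdot3^m$. This proves the claim about the exponent $\log2/\log3$ made in the introduction.

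\subsection{Proof of the power saving}\label{sec:saving}
Fix
$$u=1+2i,\qquad T=0.53,\qquad r(x)=\frac{g^*(x)}{g(x)},$$
and define
$$d(t)=\log|r(e^{-tu})|-\log r(e^{-t}),\qquad I=\int_0^T d(t)\frac{dt}{t}.$$
Note that $|e^{-tu}|=e^{-t}$. When a factor $g$ of a polynomial $Q$ is replaced by $g^*$, the logarithm of the ratio $|Q(e^{-tu})|/Q(e^{-t})$ increases by $d(t)$. If the new polynomial has nonnegative coefficients, the new ratio is still at most $1$.

\begin{lemma}\label{lm:scales}
We have $kI\le\log\sqrt5\cdot\log n$.
\end{lemma}
\begin{proof}
After replacing $P$ by a suitable $P_S$ and relabeling, we may assume that the extremal factors are $f_j=g(x^{a_j})$ for $1\le j\le k$. For $t>0$, let
$$S(t)=\{j\le k:\ a_jt<T\}.$$
By Lemma \ref{lm:cube}, the polynomial $P_{S(t)}(x)=P(x)\prod_{j\in S(t)}r(x^{a_j})$ has nonnegative coefficients. Hence $|P_{S(t)}(e^{-tu})|\le P_{S(t)}(e^{-t})$. Taking logarithms,
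$$\log|P(e^{-tu})|-\log P(e^{-t})+\sum_{j=1}^k d(a_jt)\,\mathbf 1_{\{a_jt<T\}}\le0 .$$
Now integrate against $dt/t$ over $(0,\infty)$. Each term of the sum contributes exactly $I$, whatever the value of $a_j$. By Lemma \ref{lm:sector}, the first two terms together contribute at least $-\log\sqrt5\cdot\log n$.
\end{proof}

It remains to bound $I$ from below. We express it through rapidly convergent series, so that the bound can be checked by hand.

\begin{lemma}\label{lm:integral}
We have $I>0.4555$.
\end{lemma}
\begin{proof}
\textbf{Step 1: A sum over zeros.} The roots of $g$ are $-\theta$ and $\theta^{-1/2}e^{\pm i\beta}$, where $\cos\beta=\frac12\theta^{3/2}$ and $\beta=0.703857\ldots$. The function $E(w)=e^{3w/2}g(e^{-w})$ is entire of order one, with $E(0)=1$ and $E'(0)=-\frac12$. It satisfies $r(e^{-w})=E(-w)/E(w)$. Its zeros are simple, and they are
$$-\lambda+(2m+1)\pi i\qquad\text{and}\qquad \frac\lambda2+(2\pi m\pm\beta)i,\qquad m\in\Z .$$
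Let $\omega_0=\frac\lambda2+i\beta$, and let $\Omega$ be the set of zeros other than $\omega_0$ and $\overline{\omega_0}$. The set $\Omega$ is closed under conjugation, and $|\omega|>\pi>T|u|$ for all $\omega\in\Omega$.

Put $B(z)=\log\left|\frac{1+z}{1-z}\right|$. Hadamard's factorization theorem gives
$$\log|r(e^{-w})|=\Re w+\sum_{E(\omega)=0}\Big(B(w/\omega)-2\Re(w/\omega)\Big).$$
Since $\Re(tu)=t$, real multiples of $\Re w$ do not contribute to $d(t)$. This removes the first term, as well as the linear terms attached to the pair $\omega_0,\overline{\omega_0}$. For $\omega\in\Omega$, we use the expansion $B(z)=2\Re\sum_{j\text{ odd}}z^j/j$, valid for $|z|<1$. We obtain $I=I_1+I_2$, where
\begin{align*}
I_1&=\sum_{\omega\in\{\omega_0,\overline{\omega_0}\}}\int_0^T\Big(B(tu/\omega)-B(t/\omega)\Big)\frac{dt}{t},\\
I_2&=\sum_{j\ge3\text{ odd}}\frac{2T^j}{j^2}\big(\Re (u^j)-1\big)\sum_{\omega\in\Omega}\Re(\omega^{-j}).
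\end{align*}

\textbf{Step 2: The two nearest zeros.} For $|\psi|\le\pi$, we have
\begin{equation}\label{eq:B}
\int_0^\rho B(te^{i\psi})\frac{dt}{t}=
\begin{cases}
\displaystyle 2\sum_{j\text{ odd}}\frac{\rho^j\cos j\psi}{j^2}, & \rho\le1,\\[3ex]
\displaystyle \pi\Big(\frac\pi2-|\psi|\Big)-2\sum_{j\text{ odd}}\frac{\rho^{-j}\cos j\psi}{j^2}, & \rho\ge1.
\end{cases}
\end{equation}
The first case follows by termwise integration. The second follows from the first, the symmetry $B(z)=B(1/\bar z)$, and the Fourier series $\sum_{j\text{ odd}}j^{-2}\cos j\psi=\frac\pi4\left(\frac\pi2-|\psi|\right)$.

To six decimal places, $|\omega_0|=0.717763$ and
$$\alpha:=\arg\omega_0=1.373635,\qquad \varphi:=\arg u=1.107149,$$
$$p:=\frac{|\omega_0|}{T\sqrt5}=0.605648,\qquad q:=\frac{T}{|\omega_0|}=0.738405 .$$
Note that $\varphi<\alpha$ and $\varphi+\alpha<\pi$. We apply \eqref{eq:B} with $\rho=1/p$ and $\psi=\varphi\pm\alpha$, and with $\rho=q$ and $\psi=\pm\alpha$. This gives
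$$I_1=\pi(\pi-2\alpha)-\sum_{j\text{ odd}}b_j,\qquad\text{where}\quad b_j=\frac{4\cos j\alpha}{j^2}\big(p^j\cos j\varphi+q^j\big).$$
The first six terms, rounded to five decimal places, are as follows.
$$\begin{array}{c|rrrrrr}
j&1&3&5&7&9&11\\ \hline
\cos j\alpha&0.19589&-0.55759&0.83372&-0.98188&0.97933&-0.82648\\
p^j\cos j\varphi+q^j&1.00926&0.18404&0.27929&0.12279&0.05585&0.03931\\
b_j&0.79080&-0.04561&0.03726&-0.00984&0.00270&-0.00107
\end{array}$$
Thus $b_1+b_3+\dots+b_{11}<0.7743$. The remaining terms satisfy
$$\sum_{j\ge13\text{ odd}}|b_j|\le\frac{4}{169}\left(\frac{p^{13}}{1-p^2}+\frac{q^{13}}{1-q^2}\right)<0.0011 .$$
Since $\pi(\pi-2\alpha)>1.2387$, we conclude that
\begin{equation}\label{eq:I1}
I_1>0.4633 .
\end{equation}

\textbf{Step 3: The other zeros.} For odd $j$ we have $|\cos j\psi|\le j|\cos\psi|$, and so
\begin{equation}\label{eq:re}
|\Re(\omega^{-j})|\le\frac{j\,|\Re\omega|}{|\omega|^{j+1}} .
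\end{equation}
From the list of zeros, and from $2\pi m-\beta\ge5.5m$ for $m\ge1$, we get
$$\sum_{\omega\in\Omega,\ \Re\omega<0}\frac{|\Re\omega|}{|\omega|^4}\le\sum_{m\in\Z}\frac{\lambda}{(2m+1)^4\pi^4}=\frac{\lambda}{48},
\qquad
\sum_{\omega\in\Omega}\frac{|\Re\omega|}{|\omega|^4}\le\frac\lambda{48}+\frac{2\lambda\,\zeta(4)}{5.5^4}<0.0066 .$$

Consider first $j=3$, where $\Re (u^3)-1=-12$. A zero $\omega=x+iy\in\Omega$ with $x>0$ has $\Re(\omega^{-3})=x(x^2-3y^2)/|\omega|^6<0$, so it contributes positively to $I_2$. Applying \eqref{eq:re} to the other zeros, we see that the term $j=3$ is at least
$$-\frac{2T^3}{9}\cdot12\cdot\frac{3\lambda}{48}=-\frac{\lambda T^3}{6}>-0.0070 .$$
For $j\ge5$, we have $T^j|\Re (u^j)-1|\le1.02\cdot1.186^j$. By \eqref{eq:re} and $|\omega|>\pi$, these terms have total absolute value at most
$$\frac25\cdot1.02\cdot0.0066\sum_{j\ge5\text{ odd}}1.186^j\,\pi^{3-j}<0.0008 .$$
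Hence $I_2>-0.0078$. Together with \eqref{eq:I1}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extremal}]
Combine Lemmas \ref{lm:scales} and \ref{lm:integral} with $0.566\log\sqrt5=0.45547\ldots<0.4555$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
If $K=0$, then $h(X)=1$, and the bound holds because $n\ge2$. Let $K\ge1$. Lemma \ref{lm:mahler} and Proposition \ref{prop:extremal} give
$$K\le\frac{\log n}{2\lambda_1}+\Big(1-\frac{\lambda}{\lambda_1}\Big)k
\le\left[\frac1{2\lambda}-\Big(1-\frac\lambda{\lambda_1}\Big)\Big(\frac1{2\lambda}-\frac1{0.566}\Big)\right]\log n .$$
Here $1-\lambda/\lambda_1>6.7\cdot10^{-4}$ and $\frac1{2\lambda}-\frac1{0.566}>0.0113$. Since
$$6.7\cdot10^{-4}\cdot0.0113\cdot\log2>5\cdot10^{-6}=\eta,$$
we obtain $2^K\le n^{\kappa-\eta}$. By Lemma \ref{lm:cube}, $h(X)=2^{K-1}\le\frac12n^{\kappa-\eta}$.
\end{proof}

\begin{thebibliography}{99}

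\bibitem{ADMOP} J.~Acharya, H.~Das, O.~Milenkovic, A.~Orlitsky and S.~Pan. String reconstruction from substring compositions. \emph{SIAM J. Discrete Math.}, 29:1340--1371, 2015.

\bibitem{BEM} T.~Bendory, D.~Edidin and O.~Mickelin. The beltway problem over orthogonal groups. arXiv:2402.03787, 2024.

\bibitem{BE} W.~Bergweiler and A.~Eremenko. Distribution of zeros of polynomials with positive coefficients. \emph{Ann. Acad. Sci. Fenn. Math.}, 40:375--383, 2015.

\bibitem{Bloom} G.~S. Bloom. A counterexample to a theorem of S.~Piccard. \emph{J. Combin. Theory Ser. A}, 22:378--379, 1977.

\bibitem{DD} J.~D. Dixon and A.~Dubickas. The values of Mahler measures. \emph{Mathematika}, 51:131--148, 2004.

\bibitem{EF} A.~Eremenko and A.~Fryntov. Remarks on the Obrechkoff inequality. \emph{Proc. Amer. Math. Soc.}, 144:703--707, 2016.

\bibitem{Fil} M.~Filaseta. On the factorization of polynomials with small Euclidean norm. In \emph{Number Theory in Progress}, Vol.~1, pages 143--163. de Gruyter, 1999.

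\bibitem{Law} W.~M. Lawton. A problem of Boyd concerning geometric means of polynomials. \emph{J. Number Theory}, 16:356--362, 1983.

\bibitem{LSS} P.~Lemke, S.~S. Skiena and W.~D. Smith. Reconstructing sets from interpoint distances. In \emph{Discrete and Computational Geometry}, Algorithms Combin. 25, pages 597--631. Springer, 2003.

\bibitem{Lj} W.~Ljunggren. On the irreducibility of certain trinomials and quadrinomials. \emph{Math. Scand.}, 8:65--70, 1960.

\bibitem{Pat} A.~L. Patterson. Ambiguities in the X-ray analysis of crystal structures. \emph{Phys. Rev.}, 65:195--201, 1944.

\bibitem{RTV} F.~Rodriguez-Villegas, R.~Toledano and J.~D. Vaaler. Estimates for Mahler's measure of a linear form. \emph{Proc. Edinb. Math. Soc.}, 47:473--494, 2004.

\bibitem{RS} J.~Rosenblatt and P.~D. Seymour. The structure of homometric sets. \emph{SIAM J. Algebraic Discrete Methods}, 3:343--350, 1982.

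\bibitem{SSL} S.~S. Skiena, W.~D. Smith and P.~Lemke. Reconstructing sets from interpoint distances (extended abstract). In \emph{Proc. Sixth Annual Symposium on Computational Geometry}, pages 332--339, 1990.

\bibitem{SS} S.~S. Skiena and G.~Sundaram. A partial digest approach to restriction site mapping. \emph{Bull. Math. Biol.}, 56:275--294, 1994.

\bibitem{Smyth} C.~J. Smyth. On the product of the conjugates outside the unit circle of an algebraic integer. \emph{Bull. London Math. Soc.}, 3:169--175, 1971.

\bibitem{SmythThesis} C.~J. Smyth. \emph{Topics in the theory of numbers}. PhD thesis, University of Cambridge, 1972.

\bibitem{SmythSurvey} C.~J. Smyth. The Mahler measure of algebraic numbers: a survey. In \emph{Number Theory and Polynomials}, London Math. Soc. Lecture Note Ser. 352, pages 322--349. Cambridge University Press, 2008.

\end{thebibliography}
\end{document}
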